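\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\K}{{\mathcal K}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Syzygies and Koszul Duality for Commutative $\K_2$ Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\K_2$ algebra, Koszul algebra, Yoneda algebra, projective dimension, face ring}

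\begin{abstract}
A graded algebra is $\K_2$ if its Yoneda algebra needs no generators beyond cohomology degree 2. We prove that a commutative $\K_2$ algebra with $g$ relations of a common degree $d$ has projective dimension at most $g^2$, whatever the degree, the field and the number of variables. When $d$ is large compared with $g$ we obtain the sharp bound $g$. In that range we also determine the regularity and the Poincar\'e series, and we show that the Yoneda algebra becomes a Koszul algebra after regrading.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a polynomial ring $S=k[x_1,\ldots,x_n]$ with its standard grading. In this paper $I$ always denotes an ideal generated by $g\ge 1$ linearly independent forms $q_1,\ldots,q_g$ of one degree $d\ge 2$, and $R=S/I$. Projective dimension, regularity and Betti numbers are taken over $S$. The Yoneda algebra of $R$ is $E(R)=\bigoplus_i E^i(R)=\bigoplus_i\Ext^i_R(k,k)$, and the Poincar\'e series is $P_R(z)=\sum_i\dim E^i(R)z^i$.

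Cassidy and Shelton \cite{CS} call an algebra $\K_2$ when $E^1$ and $E^2$ generate its Yoneda algebra. For $d=2$ this is the Koszul property. For larger $d$ the class contains the complete intersections, is closed under tensor products and, by the factor theorem of Conner and Shelton \cite{CoS}, contains $S/I$ whenever $I$ has a linear resolution. These results supply examples. We are concerned with the opposite problem: what does the $\K_2$ property force on a commutative algebra?

The natural test is the size of the finite resolution of $R$. Burch \cite{Bu}, Kohn \cite{Ko} and Bruns \cite{Br1} showed that ideals with three generators can have arbitrarily large projective dimension, and this remains so when the generators have equal degrees \cite{Mc}. Ananyan and Hochster \cite{AH}, answering Stillman's question, bounded the projective dimension by a function of $g$ and $d$. For monomial ideals the Taylor resolution gives $\pd R\le g$, with no dependence on $d$. Avramov, Conca and Iyengar \cite[Question 6.5]{ACI} asked whether Koszul algebras obey the Taylor bounds, and in particular whether $\pd R\le g$. This has been verified for $g\le 4$ \cite{BHI,MM} and for almost complete intersections \cite{Ma}.

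We show that $\K_2$ algebras satisfy a bound independent of the degree, and that for each $g$ they satisfy $\pd R\le g$ in all but finitely many degrees.

\begin{thm}\label{allIntro}
If $R$ is a $\K_2$ algebra, then $\pd R\le g^2$ and $\reg R\le (d-1)g^2$. The sum of the Betti numbers of $R$ is bounded by a function of $g$ alone.
\end{thm}

The sharp statement needs a definition.

\begin{defn}\label{polDef}
A \emph{linear syzygy} of $I$ is a vector $(\ell_1,\ldots,\ell_g)$ of linear forms with $\sum_j\ell_jq_j=0$. We say $I$ is \emph{polarizable} if there are forms $s_{ij}$ of degree $d-1$ such that
$$q_j=\sum_{i=1}^n x_is_{ij}\quad\text{for all $j$},\qquad \sum_{j=1}^g\ell_js_{ij}=0\quad\text{for all $i$ and all linear syzygies $(\ell_j)$.}$$
\end{defn}

Every $I$ is polarizable once $d>(2g)^{2^{g^2}}$ (Lemma \ref{largeDegree}), and a squarefree monomial ideal is polarizable once $d\ge g$. Here is our main theorem.

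\begin{thm}\label{mainIntro}
Let $R$ be a $\K_2$ algebra and let $c=\height I$. Assume that $d>(2g)^{2^{g^2}}$ or, more generally, that $I$ is polarizable.
\begin{enumerate}
\item $\pd R\le g$.
\item $\reg R=c(d-1)$. Moreover $\beta_{i,j}(R)=0$ unless $j=i+p(d-1)$ with $0\le p\le c$, and
$$\beta_{i,i+p(d-1)}(R)\le\binom gp\binom{g-c}{i-p}.$$
\item The Poincar\'e series is rational:
$$P_R(z)=\frac{(1+z)^n}{\sum_{i,p}(-1)^p\beta_{i,i+p(d-1)}(R)\,z^{i+p}}.$$
\item If $d\ge 3$, then $E(R)$, regraded so that $E^1(R)$ and $E^2(R)$ both lie in degree one, is a Koszul algebra.
\end{enumerate}
\end{thm}

The bound in (1) is attained for all $d$ and all $1\le c\le g$. Part (4) is a commutative counterpart of the theorem of Green, Marcos, Mart\'inez-Villa and Zhang \cite{GMMZ} on Yoneda algebras of $D$-Koszul algebras. We stress two limitations. The question of \cite{ACI} itself, which is the case $d=2$, is not settled here. Nor do we treat relations of different degrees.

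Section \ref{notation} fixes notation, and Section \ref{models} translates the $\K_2$ property into a statement about Avramov's minimal models. Theorem \ref{allIntro} is proved in Section \ref{allDegrees} and Theorem \ref{mainIntro} in Section \ref{polarizable}. The key step in the latter is a bound for the dimension of a family of abelian subalgebras of a Koszul Lie algebra. Section \ref{faceRings} gives an application to face rings, and the last section contains examples.

\section{Notation}\label{notation}

We write $|a|$ for homological degree and $\deg a$ for internal degree, and we set $\beta_{i,j}(M)=\dim\Tor^S_i(M,k)_j$. Our hypotheses persist under extension of the ground field and our conclusions descend, so we assume $k$ is algebraically closed. No assumption is made on the characteristic.

Differential graded (DG) algebras are graded-commutative, and their odd elements have square zero. If $z=z_1,\ldots,z_m$ are linear forms and $A$ is a DG $S$-algebra, then $A\la\theta\ra$ denotes the Koszul complex obtained by adjoining exterior variables with $\partial\theta_a=z_a$. We use standard facts on Koszul algebras and quadratic duals from \cite{PP}.

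A \emph{minimal model} of $R$ is a quasi-isomorphism of DG $S$-algebras $A=S[X]\to R$ of the following kind. The set $X$ is a union of finite sets $X_i$, $i\ge1$, of homogeneous variables of homological degree $i$. These are exterior for odd $i$ and polynomial for even $i$. Finally $\partial X\subset\fn^2$, where $\fn$ is the ideal generated by $X$ and $X_0=\{x_1,\ldots,x_n\}$. We recall the following from \cite[\S7.2]{Av2}.
\begin{itemize}
\item Minimal models exist, and they can be chosen to respect any additional grading of $S$ and $I$.
\item We may take $X_1=\{e_1,\ldots,e_g\}$ with $\partial e_j=q_j$. The cycles $\partial X_2$ then minimally generate the first homology of the Koszul complex $S[X_1]$.
\item If $z$ is an $R$-regular sequence of linear forms, then $A/(z)$ is a minimal model of $R/(z)$.
\item With $w$ running over $X_0\cup X$,
\begin{equation}\label{product}
P_R(z)=\prod_{|w|\text{ even}}(1+z^{|w|+1})\Big/\prod_{|w|\text{ odd}}(1-z^{|w|+1}).
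\end{equation}
\end{itemize}
Since $A$ is a free resolution of $R$ over $S$, we have $\Tor^S(R,k)=H(A\otimes_Sk)$ as algebras.

For a variable $w$, let $\partial_2w$ be the part of $\partial w$ that is quadratic in $X_0\cup X$. This extends to a derivation $\partial_2$ of $A$, and $\partial_2^2=0$. The Yoneda algebra is the enveloping algebra of the homotopy Lie algebra $\pi$ of $R$. Here $\pi^{i+1}=(kX_i)^*$ for $i\ge0$, and the bracket and squaring operations are, up to signs depending only on degrees, the transpose of $\partial_2$. See \cite[\S4]{Av1} and \cite[\S10.2]{Av2}.

\section{Minimal Models of $\K_2$ Algebras}\label{models}

In this section $A=S[X]$ is a minimal model of $R$. We record a criterion for the $\K_2$ property and two consequences.

\begin{lemma}\label{criterion}
The algebra $R$ is $\K_2$ if and only if $\partial_2$ is injective on $kX_i$ for every $i\ge2$.
\end{lemma}

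\begin{proof}
The indecomposables of the enveloping algebra of $\pi$ in degree $i+1$ are $\pi^{i+1}$ modulo the span of brackets and squares. This quotient is dual to the kernel of $\partial_2$ on $kX_i$.
\end{proof}

The \emph{exterior part} of an element of $A$ is the sum of its terms lying in $S[X_1]$.

\begin{lemma}\label{weights}
Let $R$ be $\K_2$ and let $w\in X_i$. Then $\deg w\le (i+1)d/2$. Furthermore:
\begin{enumerate}
\item $\partial X_2$ is a basis of the space of linear syzygies. In particular, the syzygies of $I$ are generated by the linear syzygies and the Koszul syzygies.
\item If $i=3$, the exterior part of $\partial w$ is $\sum_{j<l}c_{jl}e_je_l$ with $c_{jl}\in k$.
\item If $i\ge4$, the exterior part of $\partial w$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality holds for $i=0,1$. For $i\ge2$, Lemma \ref{criterion} shows that $\partial w$ contains a product $w'w''$ of two variables. Since $(|w'|+1)+(|w''|+1)=i+1$, the inequality follows by induction.

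If $i=2$, this product has the form $x_ae_j$, so $\deg w=d+1$. The boundaries in $S[X_1]_1$ have degree at least $2d>d+1$, and (1) follows. In general the coefficients of the exterior part of $\partial w$ are forms of degree $\deg w-(i-1)d\le(3-i)d/2$. This gives (2) and (3).
\end{proof}

\begin{lemma}\label{survives}
Let $R$ be $\K_2$, and let $z$ be a set of variables of $S$ none of which occurs in a linear syzygy. Then the quadratic part $\bar\partial_2$ of the differential of $A/(z)$ is injective on $kX_i$ for every $i\ge2$.
\end{lemma}

\begin{proof}
On $kX_2$ we have $\bar\partial_2=\partial_2$ by Lemma \ref{weights}(1). Let $i\ge3$ and let $w\in kX_i$ satisfy $\bar\partial_2w=0$. Then $\partial_2w=\sum_az_aw_a$ with $w_a\in kX_{i-1}$. The terms of $\partial_2^2w=0$ that are linear in $z$ give $\sum_az_a\bar\partial_2w_a=0$. Hence $\bar\partial_2w_a=0$ for each $a$, and $w_a=0$ by induction. Thus $\partial_2w=0$, and $w=0$ by Lemma \ref{criterion}.
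\end{proof}

\section{A Bound in Every Degree}\label{allDegrees}

Let $V\subset S_1$ be the span of all entries of all linear syzygies of $I$. We show that $V$ is small, and that the variables outside $V$ contribute at most $g$ to the projective dimension.

\begin{lemma}\label{fewVariables}
For any $I$ we have $\dim V\le g(g-1)$.
\end{lemma}

\begin{proof}
Write $q(\xi)=(q_1(\xi),\ldots,q_g(\xi))$ for $\xi\in k^n$. Suppose $q(\xi)\ne0$, and let $F$ be the set of $\xi'$ for which $q(\xi')$ is a nonzero multiple of $q(\xi)$. Then $F$ is a nonempty open subset of a variety defined by $g-1$ equations, so at most $g-1$ independent linear forms vanish on $F$. For every linear syzygy $(\ell_j)$, the form $\sum_jq_j(\xi)\ell_j$ vanishes on $F$.

The $q_j$ are linearly independent, so there are $g$ points $\xi$ for which the vectors $q(\xi)$ form a basis of $k^g$. The corresponding $g$ spaces of linear forms together span $V$.
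\end{proof}

Choose coordinates so that $S=B[z]$, where $B=k[V]$. Write $q_j=\sum_\mu q_{j\mu}z^\mu$ with $q_{j\mu}\in B$.

\begin{lemma}\label{coefficients}
Let $R$ be $\K_2$, and let $\mu,\nu$ be exponent vectors.
\begin{enumerate}
\item $\sum_j\ell_jq_{j\mu}=0$ for every linear syzygy $(\ell_j)$.
\item If $w\in X_3$ and $\partial w$ has exterior part $\sum_{j<l}c_{jl}e_je_l$, then
$$\sum_{j<l}c_{jl}(q_{j\mu}q_{l\nu}-q_{l\mu}q_{j\nu})=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell_j\in B$, we get (1) from the coefficient of $z^\mu$ in $\sum\ell_jq_j=0$. For (2), the equation $\partial^2w=0$ says that $\sum c_{jl}(q_je_l-q_le_j)$ is an $S$-linear combination of linear syzygies. By (1), it is killed by the $S$-linear map $e_j\mapsto q_{j\nu}$. Now take the coefficient of $z^\mu$.
\end{proof}

\begin{prop}\label{amplitude}
If $R$ is $\K_2$, then the Koszul homology $H_i(z;R)$ vanishes for $i>g$.
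\end{prop}

\begin{proof}
Let $\bar A=A/(z)=B[X]$. There are surjective quasi-isomorphisms of DG $B$-algebras
$$\bar A\xleftarrow{\ \rho\ }A\la\theta\ra\xrightarrow{\ \epsilon\ }R\la\theta\ra ,$$
where $\rho$ kills $z$ and $\theta$. For each $\mu\ne0$ choose a variable $z_a$ dividing $z^\mu$ and put $\eta_\mu=(z^\mu/z_a)\theta_a$. Set $\alpha_j=\sum_{\mu\ne0}q_{j\mu}\eta_\mu$, so that $\partial\alpha_j=q_j-q_{j0}$. Define a homomorphism of $B$-algebras
$$\Psi:\bar A\to R\la\theta\ra,\qquad \Psi(e_j)=-\alpha_j,\qquad\Psi(X_i)=0\quad(i\ge2).$$

We check that $\Psi$ is a chain map. In $R$ we have $\partial\Psi(e_j)=q_{j0}=\Psi(\partial e_j)$. For $w\in X_i$ with $i\ge2$, only the exterior part of $\partial w$ contributes to $\Psi(\partial w)$, and we use Lemmas \ref{weights} and \ref{coefficients}. If $i=2$, then $\Psi(\partial w)=-\sum_j\ell_j\alpha_j=0$. If $i=3$, order the nonzero exponents in any way. Then
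$$\Psi(\partial w)=\sum_{j<l}c_{jl}\alpha_j\alpha_l=\sum_{\mu<\nu}\ \sum_{j<l}c_{jl}(q_{j\mu}q_{l\nu}-q_{l\mu}q_{j\nu})\,\eta_\mu\eta_\nu=0 .$$
If $i\ge4$ there is no exterior part.

Next we show that $\Psi$ is a quasi-isomorphism. Since $\epsilon$ is a surjective quasi-isomorphism, we can lift $\Psi$, one variable at a time, to a homogeneous map of DG $B$-algebras $\sigma:\bar A\to A\la\theta\ra$ with $\epsilon\sigma=\Psi$ and $\sigma(e_j)=e_j-\alpha_j$. The endomorphism $\phi=\rho\sigma$ of $\bar A$ fixes $B$ and $X_1$.

We claim that $\phi(w)\equiv w$ modulo $\fn^2$ for every variable $w$. Let $w\in X_i$ with $i\ge2$, assume the claim in lower homological degrees, and write $\phi(w)\equiv w'$ modulo $\fn^2$ with $w'\in kX_i$. Modulo $\fn^3$ we have
$$\bar\partial_2w'\equiv\partial\phi(w)=\phi(\partial w)\equiv\bar\partial_2w .$$
Lemma \ref{survives} gives $w'=w$, proving the claim. Hence $\phi$ is surjective. It is bijective because $\bar A$ is finite dimensional in each internal degree. Therefore $\sigma$ and $\Psi$ are quasi-isomorphisms.

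The image of $\Psi$ is generated over $B$ by $g$ elements of homological degree one, so it is zero in homological degrees above $g$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allIntro}]
By Proposition \ref{amplitude} and the depth sensitivity of Koszul homology, the depth of $R$ is at least $n-\dim V-g$. By Lemma \ref{fewVariables},
$$\pd R\le\dim V+g\le g^2 .$$
By Lemma \ref{weights}, $\deg w\le d|w|$ for all $w\in X$. So $\beta_{i,j}(R)=0$ for $j>di$, which gives the bound on regularity.

Finally, Lemma \ref{survives} embeds $kX_i$, for $i\ge2$, in the space of quadrics in $V$ and $X_1,\ldots,X_{i-1}$. By induction the size of $X_i$ is bounded in terms of $g$ and $i$. Hence so is the dimension of $\Tor^S_i(R,k)=H_i(k[X])$, and this space is zero for $i>g^2$.
\end{proof}

\section{Polarizable $\K_2$ Algebras}\label{polarizable}

We first verify that polarizability is automatic in large degree. We use Hermann's bound in the form given in \cite[\S3]{As}: for a system of $m$ homogeneous linear equations with coefficients of degree at most $\delta$ in a polynomial ring in $N$ variables over a field, the module of solutions is generated by solutions of degree at most $(2m\delta)^{2^N}$.

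\begin{lemma}\label{largeDegree}
If $d>(2g)^{2^{g^2}}$, then $I$ is polarizable.
\end{lemma}

\begin{proof}
Let $M\subset S^g$ be the graded module of vectors $(s_j)$ with $\sum\ell_js_j=0$ for all linear syzygies. It suffices to impose a maximal set of these equations that is independent over the fraction field, and such a set has at most $g$ members. Their coefficients lie in $B=k[V]$, over which $S$ is free. By Hermann's bound and Lemma \ref{fewVariables}, $M$ is generated in degrees less than $d$. Since $(q_j)\in M_d$, we have $(q_j)\in\sum_ix_iM_{d-1}$.
\end{proof}

For the rest of this section we assume that $R$ is $\K_2$, and we fix forms $s_{ij}$ as in Definition \ref{polDef}. Take new variables $t=t_1,\ldots,t_n$ of degree one and put
$$\wt S=S[t],\qquad \wt q_j=\sum_it_is_{ij},\qquad \wt I=(\wt q_1,\ldots,\wt q_g),\qquad\wt R=\wt S/\wt I .$$
Then $R=\wt R/(t-x)$. The algebra $\wt R$ has a second grading, by degree in $t$, which we denote by $r$.

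\begin{lemma}\label{deformation}
The sequence $t-x$ is regular on $\wt R$. The algebra $\wt R$ is $\K_2$, and $\wt I$ has the same linear syzygies as $I$.
\end{lemma}

\begin{proof}
Each linear syzygy of $I$ is a syzygy of $\wt I$, and Koszul syzygies always lift. By Lemma \ref{weights}(1), every syzygy of $I$ lifts to $\wt I$. Thus $H_1(t-x;\wt R)=\Tor_1^{\wt S}(\wt R,\wt S/(t-x))=0$, and $t-x$ is regular.

If $\wt A=\wt S[X]$ is a minimal model of $\wt R$, then $\wt A/(t-x)$ is one of $R$. The map $\partial_2$ is injective on $kX_i$, $i\ge2$, after this specialization, and hence before it. So $\wt R$ is $\K_2$. By Lemma \ref{weights}(1), both spaces of linear syzygies have a basis indexed by $X_2$. Since one contains the other, they are equal.
\end{proof}

Choose $\wt A$ homogeneous for both gradings, and consider its two specializations
$$A=\wt A/(t-x),\qquad D=\wt A/(t).$$
The first is a minimal model of $R$. The second retains the grading $r$. They have the same fiber $A\otimes_Sk=D\otimes_Sk$, so
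\begin{equation}\label{fiber}
\Tor^S(R,k)=H(D\otimes_Sk)\quad\text{as graded algebras.}
\end{equation}
For a variable $w\in X_0\cup X$ of $D=S[X]$ define $m(w)=|w|+1-2r(w)$, and extend $m$ additively to monomials. Thus $(m,r)=(1,0)$ for $x_i$ and $(m,r)=(0,1)$ for $e_j$.

\begin{lemma}\label{bigraded}
For $w\in X$ we have $r(w)\ge1$, $m(w)\ge0$ and
\begin{equation}\label{degree}
\deg w=|w|+1+r(w)(d-2).
\end{equation}
The differential of $D$ equals its quadratic part and preserves $m$.
\end{lemma}

\begin{proof}
Formula \eqref{degree} holds for the $x_i$ and the $e_j$. Let $|w|\ge2$. By Lemmas \ref{deformation} and \ref{survives}, the boundary of $w$ in $D$ contains a product $w'w''$ of variables, at least one of which is in $X$. The three quantities $\deg$, $r$ and $|\cdot|+1$ take on $w$ the sum of their values on $w'$ and $w''$. The first assertions follow by induction.

By \eqref{degree}, a product $u$ of $f$ variables has $\deg u=|u|+f+r(u)(d-2)$. If $u$ occurs in $\partial w$, this forces $f=2$, and then $m(u)=m(w)$.
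\end{proof}

We now identify the homology of $D$. In the exterior algebra $S\otimes\Lambda(\theta_1,\ldots,\theta_n)$, with $\deg\theta_i=1$, put $\alpha_j=\sum_is_{ij}\theta_i$. Let
$$C=S[\alpha_1,\ldots,\alpha_g]=\bigoplus_pC_p,\qquad G=k[\alpha_1,\ldots,\alpha_g]=\bigoplus_pG_p$$
be the subalgebras these elements generate over $S$ and over $k$. Here $p$ is the degree in $\theta$. Let $c$ denote the rank of the matrix $(s_{ij})$. We will see that $c=\height I$. Note that $G_p\ne0$ exactly when $0\le p\le c$.

\begin{prop}\label{homology}
The map $e_j\mapsto\alpha_j$, $X_i\mapsto0$ $(i\ge2)$ is a quasi-isomorphism of DG algebras from $D$ to $C$, where $C$ has zero differential. Moreover:
\begin{enumerate}
\item $C$ is the quotient of $S\otimes\Lambda(e_1,\ldots,e_g)$ by the linear syzygies $\sum\ell_je_j$ and the exterior parts $\sum c_{jl}e_je_l$ of the elements of $\partial X_3$.
\item Each $S$-module $C_p$ has a linear resolution.
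\item $\Tor_i^S(R,k)\cong\bigoplus_p\Tor^S_{i-p}(C_p,k)$, and the summand indexed by $p$ lies in internal degree $i+p(d-1)$.
\item The subalgebra of $\Tor^S(R,k)$ generated by $\Tor_1^S(R,k)$ is isomorphic to $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D^{(p)}$ be the part of $D$ where $r=p$. It is a complex of free $S$-modules. For $w\in X$ we have $r(w)\le(|w|+1)/2\le|w|$, and $r(w)=|w|$ only when $|w|=1$. So $D^{(p)}$ begins in homological degree $p$, with the term $S\otimes\Lambda^p(e)$.

On the other hand, the quasi-isomorphisms $D\leftarrow\wt A\la\theta\ra\to\wt R\la\theta\ra$, with $\partial\theta_i=t_i$, identify $H(D)$ with $H(t;\wt R)$. They send the class of $e_j$ to that of $-\alpha_j$. The part of $\wt R\la\theta\ra$ where $r=p$ ends in homological degree $p$, with the term $S\otimes\Lambda^p(\theta)$. Therefore $D^{(p)}$ has homology only in degree $p$, and this homology is the image $C_p$ of $S\otimes\Lambda^p(e)$ in $S\otimes\Lambda^p(\theta)$. This proves the first assertion.

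The term of $D^{(p)}$ in homological degree $p+1$ is spanned by products of the $e_j$ with one variable satisfying $|w|=r(w)+1$. Such a variable lies in $X_2$, or lies in $X_3$ and has $r(w)=2$. In the latter case its boundary in $D$ is its exterior part. The other variables in $X_3$ have $r(w)=1$, so their boundaries have no exterior part. This proves (1).

A product of $f$ variables from $X$ with $r=p$ has $f\le p$. If its homological degree is $i$, then by \eqref{degree} its internal degree is at most $i+p(d-1)=pd+(i-p)$. Since $D^{(p)}$ is a shifted free resolution of $C_p$, which is generated in degree $pd$, we obtain (2). Now (3) follows from \eqref{fiber}. Finally, $D$ and $D\otimes_Sk$ have the same direct summand where $m=0$, and the homology of this summand is $G$. This gives (4).
\end{proof}

We give $C$ the bigrading $(m,r)$ inherited from $D$. For the total degree $m+r$, both $C$ and $G$ are generated in degree one.

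\begin{prop}\label{koszul}
The algebras $C$ and $G$ are Koszul, and
$$P_R(z)=\sum_{j,m,r}\dim\Tor_j^C(k,k)_{(m,r)}\,z^{j+r}.$$
\end{prop}

\begin{proof}
By Proposition \ref{homology}, the bar constructions of the DG algebras $D$ and $C$ have the same homology. The space $\Tor^C_j(k,k)_{(m,r)}$ appears in it in total homological degree $j+r$.

Filter the bar construction of $D$ by the total number of variables in a monomial tensor. The filtration is finite in each bidegree $(m,r)$, and the differential of $D$ raises it. So the first page of the spectral sequence is the Tor of the free algebra on $X_0\cup X$ with zero differential. As a graded vector space this is a tensor product with one factor for each variable $w$. An even $w$ contributes $1$ and one class of bidegree $(m(w),r(w))$ and total degree $|w|+1$. An odd $w$ contributes one class in each nonnegative multiple of these degrees.

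Since $|w|+1=m(w)+2r(w)$, every class of bidegree $(m,r)$ has total degree $m+2r$. Hence the spectral sequence collapses, and \eqref{product} gives the formula for $P_R(z)$. We also see that $\Tor_j^C(k,k)_{(m,r)}=0$ unless $j=m+r$, so $C$ is Koszul. The part of $\Tor^C(k,k)$ with $m=0$ is $\Tor^G(k,k)$, so $G$ is Koszul as well.
\end{proof}

It remains to bound the lengths of the resolutions of the $C_p$. Let $Y=k^g$ be the dual of $G_1$. As $G$ is a quotient of $\Lambda(G_1)$, we have $G_p^*\subset\Lambda^pY$. Consider the closed subscheme
$$\Sigma=\{\,T\in\Gr(c,Y)\ :\ \Lambda^2T\subset G_2^*\,\}$$
of the Grassmannian of $c$-dimensional subspaces of $Y$.

\begin{lemma}\label{flats}
The scheme $\Sigma$ has dimension at most $g-c$.
\end{lemma}

\begin{proof}
Let $\fg$ be the ordinary Lie algebra generated by $Y$, in degree one, with the quadratic relations $G_2^*\subset\Lambda^2Y$. The points of $\Sigma$ are the $c$-dimensional abelian subalgebras of $\fg$ contained in $Y$. The enveloping algebra $U(\fg)$ is the quadratic dual of $G$. Since $G$ is Koszul and $G_{c+1}=0$, the trivial $U(\fg)$-module has a free resolution of length $c$. By the Poincar\'e--Birkhoff--Witt theorem this resolution is also free over the enveloping algebra of any subalgebra. Hence every abelian subalgebra of $\fg$ has dimension at most $c$.

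Let $T\in\Sigma$. The adjoint action makes $\fg/T$ a graded module over the polynomial ring $U(T)$. We claim its socle is zero. If $v\in\fg$ is homogeneous and $[T,v]\subset T$, then $[T,v]=0$ for degree reasons. So $T+kv$ is abelian, and $v\in T$. It follows that the finitely generated submodule of $\fg/T$ generated by $Y/T$ is zero or has positive depth. As $k$ is infinite, there is $y\in T$ such that
\begin{equation}\label{regular}
v\in Y\ \text{ and }\ [y,v]=0\quad\Longrightarrow\quad v\in T.
\end{equation}

A Zariski tangent vector to $\Sigma$ at $T$ is a linear map $\tau:T\to Y/T$ satisfying
$$[\tau(u),u']+[u,\tau(u')]=0\qquad\text{for all }u,u'\in T.$$
If $\tau(y)=0$, then $[y,\tau(u')]=0$ for all $u'$, and $\tau=0$ by \eqref{regular}. Thus $\tau\mapsto\tau(y)$ embeds the tangent space in $Y/T$, which has dimension $g-c$.
\end{proof}

In the next proof we restrict linear syzygies to points, in the manner of Green's vanishing theorems for linear strands \cite{Gr1,Gr2}.

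\begin{prop}\label{strands}
For all $p$ and $j$,
$$\dim\Tor_j^S(C_p,k)\le\binom{g-c}{j}\dim G_p.$$
\end{prop}

\begin{proof}
Let $\Omega\subset k^n$ be the dense open set where $(s_{ij})$ has rank $c$. For $\xi\in\Omega$ let $T(\xi)\subset Y$ be the span of the vectors $(s_{i1}(\xi),\ldots,s_{ig}(\xi))$, $1\le i\le n$. Evaluating the coefficients at $\xi$ gives a map $C_p\to\Lambda^p(\theta)$. The functionals on $G_p$ that factor through this map form the subspace $\Lambda^pT(\xi)$ of $G_p^*$. A nonzero element of $G_p$ cannot vanish on all of $\Omega$, so these subspaces span $G_p^*$.

Taking $p=2$, we see that $\xi\mapsto T(\xi)$ is a morphism $\Omega\to\Sigma$. Let $F_\xi$ be its fiber through $\xi$. By Lemma \ref{flats}, $F_\xi$ has codimension at most $g-c$ in $k^n$. So the space $W_\xi\subset S_1$ of linear forms vanishing on $F_\xi$ has dimension at most $g-c$.

Since $C_p$ is generated by $G_p$ and has a linear resolution, $\Tor_j^S(C_p,k)$ is the kernel of the Koszul differential
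$$G_p\otimes\Lambda^jS_1\to(C_p)_{pd+1}\otimes\Lambda^{j-1}S_1.$$
Let $\kappa=\sum_ab_a\otimes\omega_a$ be in this kernel. Thus $\sum_{a,i}x_ib_a\otimes\iota_i\omega_a=0$, where $\iota_i$ is contraction with the $i$-th coordinate vector. For $\gamma\in\Lambda^pT(\xi)$ put $\gamma(\kappa)=\sum_a\gamma(b_a)\omega_a$. If $\xi'\in F_\xi$, then $\gamma$ is also a functional of the value at $\xi'$. Applying that functional to the equation above gives
$$\sum_{a,i}\xi'_i\,\gamma(b_a)\,\iota_i\omega_a=0 .$$
So $\gamma(\kappa)$ is killed by contraction with every point of $F_\xi$, which means that $\gamma(\kappa)\in\Lambda^jW_\xi$.

Choose a basis of $G_p^*$ consisting of such functionals $\gamma$. This embeds $\Tor_j^S(C_p,k)$ in a direct sum of $\dim G_p$ spaces of the form $\Lambda^jW_\xi$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{mainIntro}]
By Lemma \ref{largeDegree} we may assume $I$ is polarizable. We first check that the rank $c$ of $(s_{ij})$ is the height of $I$. Over the fraction field of $S$, the $\wt q_j$ are linear forms in $t$ spanning a space of dimension $c$. Hence $\wt I$ lies in a prime of height $c$, and Lemma \ref{deformation} gives $\height I=\height\wt I\le c$. Conversely, a theorem of Bruns \cite{Br2} states that for a local ring containing a field, the $p$-th power of the first Koszul homology vanishes when $p$ exceeds the embedding dimension minus the dimension. Thus $\Tor_1^S(R,k)^p=0$ for $p>\height I$. Since $G_c\ne0$, Proposition \ref{homology}(4) gives $c\le\height I$.

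We have $C_p\ne0$ exactly for $0\le p\le c$, and $\dim G_p\le\binom gp$. So (2) follows from Propositions \ref{homology}(3) and \ref{strands}. A nonzero Betti number in (2) requires $i-p\le g-c$ and $p\le c$, whence $i\le g$. This is (1).

The bigraded Hilbert series of $C$ is
$$H_C(u,v)=(1-u)^{-n}\sum_{p,j}(-u)^jv^p\dim\Tor_j^S(C_p,k).$$
By Proposition \ref{koszul} and the Hilbert series identity for Koszul algebras, $P_R(z)=1/H_C(-z,-z^2)$. Putting $i=p+j$ gives (3).

Finally let $d\ge3$, so that $\partial_2X_1=0$ in $A$. Identify $\pi^1$ with $S_1^*$ and $\pi^2$ with $Y$. By the description of $\pi$ in Section \ref{notation} and by Proposition \ref{homology}(1), the following relations hold in $E(R)$:
\begin{itemize}
\item $\xi^2=0$ for all $\xi\in\pi^1$;
\item $\sum(\xi_ay_a-y_a\xi_a)=0$ whenever $\sum\xi_a\otimes y_a$ annihilates the linear syzygies;
\item $\sum(y_ay'_a-y'_ay_a)=0$ whenever $\sum y_a\wedge y_a'\in G_2^*$.
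\end{itemize}
Let $E'$ be the algebra generated by $\pi^1\oplus\pi^2$ with these relations. It maps onto $E(R)$ because $R$ is $\K_2$. By Proposition \ref{homology}(1), the quadratic dual $C^!$ has the same presentation with a plus sign in the second family. So $E'$ is obtained from $C^!$ by twisting the product of bihomogeneous elements $a,b$ by the sign $(-1)^{r(a)m(b)}$. Such a twist preserves the Hilbert series and the Koszul property. Thus $E'$ is Koszul, and by Proposition \ref{koszul} it has the same dimension as $E(R)$ in each cohomology degree $m+2r$. Hence $E'\cong E(R)$. The grading meant in (4) is the one transported from $E'$: it places the minimal generators from $E^1(R)$ and $E^2(R)$, namely $\pi^1$ and $\pi^2$, in degree one.
\end{proof}

\section{Face Rings}\label{faceRings}

Conner and Shelton \cite{CoS} proved that the face ring $k[\Delta]$ is $\K_2$ when the Alexander dual $\Delta^*$ is Cohen--Macaulay. The results of Section \ref{polarizable} give a converse, up to joins, when the minimal non-faces are few compared with their size.

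\begin{cor}
Suppose $\Delta$ has exactly $g$ minimal non-faces, each with $d$ vertices, where $d\ge\max(g,2)$. Then $k[\Delta]$ is $\K_2$ if and only if $\Delta$ is the join of a simplex (possibly empty) and of complexes whose Alexander duals are Cohen--Macaulay over $k$.
\end{cor}

\begin{proof}
Joins correspond to tensor products, so the condition is sufficient by \cite{CoS} and \cite{CS}.

Assume $k[\Delta]$ is $\K_2$, and let the $q_j$ be the monomial generators of its defining ideal $I$. Join $q_j$ to $q_l$ by an edge if their least common multiple has degree $d+1$. The linear syzygies are spanned by the binomial syzygies of these edges. Let $I_1,\ldots,I_b$ be the ideals generated by the connected components of this graph. Adding the members of a component one at a time along edges lowers the degree of their greatest common divisor by at most one at each step. Since $d\ge g$, some variable $x_{i(a)}$ divides all generators of $I_a$. So $I$ is polarizable, with
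$$\alpha_j=(q_j/x_{i(a)})\,\theta_{i(a)}\qquad\text{for }q_j\in I_a .$$

By Proposition \ref{homology}(1), $C_1$ is presented by the linear syzygies, so it has rank $b$. The indices $i(a)$ are therefore distinct, and $C_1\cong\bigoplus_aI_a$. By Proposition \ref{homology}(2), each $I_a$ has a linear resolution. If $q_j$ and $q_l$ lie in different components, then $\alpha_j\alpha_l\ne0$. By Proposition \ref{homology}(4), $\Tor_2^S(k[\Delta],k)$ is nonzero in the multidegree of $q_jq_l$, which must then be squarefree. Hence the $I_a$ involve disjoint sets of variables. By the Eagon--Reiner theorem \cite{ER}, a squarefree monomial ideal has a linear resolution exactly when the corresponding Alexander dual is Cohen--Macaulay. This completes the proof.
\end{proof}

\section{Examples}\label{examples}

We begin with the sharpness of the main bound.

\begin{example}
Let $g=g_1+\cdots+g_c$ with all $g_a\ge1$, and let $I$ be generated by the monomials $x_a^{d-1}y_{aj}$ for $1\le a\le c$ and $1\le j\le g_a$. Then $R$ is a tensor product of $c$ algebras whose defining ideals have linear resolutions, so $R$ is $\K_2$. The ideal $I$ is polarizable, since $x_a$ can be factored out of the $a$-th group of generators. It has height $c$, and $\pd R=g$.
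\end{example}

Neither theorem survives the removal of the $\K_2$ hypothesis.

\begin{example}
In $k[x,y,z_0,\ldots,z_{d-1}]$ let
$$I=\Big(x^d,\ y^d,\ \sum_{i=0}^{d-1}z_ix^iy^{d-1-i}\Big).$$
This ideal is from McCullough's family \cite{Mc}. The class of $x^{d-1}y^{d-1}$ is a nonzero socle element of $R$, so $\pd R=d+2$, while $g=3$.
\end{example}

Some restriction on $d$ is needed in Theorem \ref{mainIntro}(2).

\begin{example}
For $g\ge3$, let $I$ be the ideal of maximal minors of a generic $g\times(g-1)$ matrix, so that $d=g-1$. The Hilbert--Burch resolution of $I$ is linear, and therefore $R$ is $\K_2$. Here $\height I=2$ but $\reg R=d-1$, so $I$ is not polarizable. This example also attains the bound of Lemma \ref{fewVariables}.
\end{example}

The threshold in Lemma \ref{largeDegree} comes from a general bound on solutions of linear systems and makes no use of the $\K_2$ property. We have not determined whether $d\ge g$ suffices for all $\K_2$ algebras, as it does for face rings. It also remains open whether the projective dimension of a $\K_2$ algebra with $g$ relations of arbitrary degrees is bounded in terms of $g$.

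\end{document}
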